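# A short proof of the Brown–van Willigenburg–Zabrocki formula for $s_{(d,d)}*s_{(d+k,d-k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, van Willigenburg and Zabrocki gave a positive formula for the Schur expansion of the Kronecker product $s_{(d,d)}*s_{(d+k,d-k)}$. We prove it by one Laplace expansion of a $4\times4$ determinant and a count of integers in an interval. The proof uses no induction, no Pieri or Littlewood–Richardson rule, and no previously computed Kronecker coefficient.

## 1. Introduction

Write $g(\lambda,\mu,\nu)=\langle s_\mu*s_\nu,s_\lambda\rangle$ for the Kronecker coefficients. Partitions are padded with zeros as needed. Let $P$ be the set of integer vectors $p_1\ge p_2\ge p_3\ge p_4\ge0$ whose entries are all even or all odd, and let $\gamma P=\{\gamma+p:p\in P\}$. Let $\mathbf 1[\,\cdot\,]$ denote the indicator of a statement. The main theorem of [BWZ] (Theorem 3.1 in the arXiv version) is the following.

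**Theorem (Brown–van Willigenburg–Zabrocki).** *For all $0\le k\le d$ and every partition $\lambda$ of $2d$,*

$$
g\big(\lambda,(d,d),(d+k,d-k)\big)=\sum_{i=0}^{k}\mathbf 1\big[\lambda\in(k+i,k,i)P\big]+\sum_{i=1}^{k}\mathbf 1\big[\lambda\in(k+i+1,k+1,i)P\big].
$$

### Previous work

The case $k=0$ is due to Garsia, Wallach, Xin and Zabrocki [GWXZ]. Manivel [Man] proved that case by invariant theory.

The only published proof of the full statement that I know is the one in [BWZ]. It is an induction on $d$, split according to the length of $\lambda$. Length two is imported from [GWXZ]. Lengths three and four use recurrences derived from the Pieri and Littlewood–Richardson rules. In length three, the inductive step produces fourteen sums of indicator functions, which are cancelled in three rounds.

There are also more general formulas. For two arbitrary two-row shapes, see Remmel–Whitehead [RW], Rosas [Ros], Briand–Orellana–Rosas [BOR] and Mishna–Rosas–Sundaram [MRS]. Racah [Rac] had earlier given a signed three-term formula for the same numbers, viewed as branching multiplicities from $SU(4)$ to $SU(2)\times SU(2)$. Positive rules were obtained by Blasiak–Mulmuley–Sohoni [BMS] from crystal bases and by Fei–Xue [FX] from cluster algebras. Lauda and Panova [LP] recently used rigged configurations to give a positive rule that needs only one two-row shape. A proof of the Theorem along any of these lines must first establish the general formula and then convert it to the form above.

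### What is new

The contribution of this note is the proof in Section 2. Like Rosas, we start from the bialternant formula at a product of two two-letter alphabets. She expands the determinant into 24 monomials and divides by four binomials, which leads to a difference of two planar lattice-point counts.

We instead pair each of the four variables with its inverse and apply Laplace expansion. Two factors of the Vandermonde denominator then divide the $2\times2$ minors term by term. The other four factors form exactly the multiplier that lets a constant term select the shape $(d,d)$. So no division remains, and all the coefficients can be read off from the three-term identity (5).

The three terms of the expansion (4) parallel those of Racah's $SU(4)$ formula. The right side of (6) is Racah's expression for the branching multiplicities from $SU(3)$ to $SO(3)$. Neither result is assumed here.

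We use only two textbook facts.

**(A) The definition of Schur polynomials** [Mac, I.3]. If $\lambda$ has at most $n$ parts, then

$$
s_\lambda(z_1,\dots,z_n)=\frac{\det\big(z_i^{\lambda_j+n-j}\big)_{i,j=1}^n}{\prod_{i<j}(z_i-z_j)}.
$$

Otherwise $s_\lambda(z_1,\dots,z_n)=0$.

**(B) The coproduct form of the definition of Kronecker coefficients** [Mac, I.7]. If $XY$ is the alphabet of all products of a letter of $X$ and a letter of $Y$, then

$$
s_\lambda(XY)=\sum_{\mu,\nu\,\vdash|\lambda|}g(\lambda,\mu,\nu)\,s_\mu(X)\,s_\nu(Y).
$$

## 2. Proof of the Theorem

Fix $\lambda\vdash 2d$ and put $g_k=g(\lambda,(d,d),(d+k,d-k))$. For $n\ge0$, let

$$
\chi_n(z)=z^n+z^{n-2}+\dots+z^{-n}=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}},
$$

$$
D_n(z)=(z-z^{-1})^2\chi_n(z)=z^{n+2}-z^n-z^{-n}+z^{-n-2}.
$$

Put $u=xy$, $v=y/x$ and $q=y^2$. We compute in two ways the constant term in $x$, written $[x^0]\Phi$, of the Laurent polynomial

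$$
\Phi=(x-x^{-1})^2(y-y^{-1})^2\,s_\lambda(u,u^{-1},v,v^{-1}).
$$

### Step 1. Expansion by Kronecker coefficients

By (A), $s_{(\mu_1,\mu_2)}(z,z^{-1})=\chi_{\mu_1-\mu_2}(z)$. So (B), with $X=\{x,x^{-1}\}$ and $Y=\{y,y^{-1}\}$, gives

$$
\Phi=\sum_{\mu,\nu}g(\lambda,\mu,\nu)\,D_{\mu_1-\mu_2}(x)\,D_{\nu_1-\nu_2}(y), \tag{1}
$$

where $\mu$ and $\nu$ have at most two parts. The constant term of $D_n$ is $-2$ for $n=0$ and is $0$ otherwise. Hence

$$
-\tfrac12[x^0]\Phi=\sum_{h=0}^d g_h\,\big(q^{h+1}-q^h-q^{-h}+q^{-h-1}\big). \tag{2}
$$

Add the coefficients of $q^e$ over all $e>k$. The $h$-th bracket contributes $1$ if $h=k$ and $0$ otherwise, so

$$
g_k=\sum_{e>k}\,[q^e]\Big(-\tfrac12[x^0]\Phi\Big). \tag{3}
$$

If $\lambda$ has more than four parts, then $\Phi=0$ and both sides of the Theorem vanish. From now on $\lambda$ has at most four parts.

### Step 2. Expansion by minors

Put

$$
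a=\lambda_1-\lambda_2,\qquad b=\lambda_2-\lambda_3,\qquad c=\lambda_3-\lambda_4,\qquad m=\min(a,c).
$$

Apply (A) at $(u,u^{-1},v,v^{-1})$. The denominator is

$$
(u-u^{-1})(v-v^{-1})\,(u+u^{-1}-v-v^{-1})^2,
$$

and $u+u^{-1}-v-v^{-1}=(x-x^{-1})(y-y^{-1})$. With $l=\lambda+(3,2,1,0)$, it follows that

$$
\Phi=\frac1{(u-u^{-1})(v-v^{-1})}
\begin{vmatrix}
u^{l_1}&u^{l_2}&u^{l_3}&u^{l_4}\\
u^{-l_1}&u^{-l_2}&u^{-l_3}&u^{-l_4}\\
v^{l_1}&v^{l_2}&v^{l_3}&v^{l_4}\\
v^{-l_1}&v^{-l_2}&v^{-l_3}&v^{-l_4}
\end{vmatrix}.
$$

Expand along the first two rows. Their minor in columns $i<j$ is $(u-u^{-1})\chi_{l_i-l_j-1}(u)$, and likewise for the last two rows with $v$ in place of $u$. The column splittings $12|34$, $13|24$ and $23|14$ each occur in both orders, with signs $+$, $-$ and $+$ respectively. Writing $E(n,r)=\chi_n(u)\chi_r(v)+\chi_r(u)\chi_n(v)$, we get

$$
\Phi=E(a,c)-E(a+b+1,\;b+c+1)+E(b,\;a+b+c+2). \tag{4}
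$$

The monomial $u^ev^f=x^{e-f}y^{e+f}$ is free of $x$ exactly when $e=f$, and then it equals $q^e$. Therefore

$$
[x^0]E(n,r)=2\chi_{\min(n,r)}(q)\qquad\text{if } n\equiv r \pmod 2.
$$

Since $|\lambda|$ is even, $a\equiv c\pmod 2$. So this applies to each term of (4), and

$$
\boxed{\;-\tfrac12[x^0]\Phi=\chi_{m+b+1}(q)-\chi_m(q)-\chi_b(q).\;} \tag{5}
$$

For integers $e$ and $n$, write $e\preceq n$ if $n-e\in\{0,2,4,\dots\}$. Let $t_k(n)=\#\{e:k<e\preceq n\}$, which is the number of exponents of $\chi_n$ that exceed $k$. By (3) and (5),

$$
g_k=t_k(m+b+1)-t_k(m)-t_k(b). \tag{6}
$$

### Step 3. Counting

Let

$$
T=\big\{(i,j)\in\mathbb Z^2:\ i\preceq m,\ \ j\preceq b,\ \ i+j\in\{k,k+1\}\big\}.
$$

Given $i$, exactly one of $k-i$ and $k+1-i$ has the parity of $b$. That one is at most $b$ if and only if $k-i\le b$. So $(i,j)\mapsto i$ is a bijection from $T$ onto $\{i:k-b\le i\preceq m\}$.

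Shifting this set by $b+1$ shows that $|T|=t_k(m+b+1)$. The bijection also shows that exactly $t_k(m)$ pairs in $T$ have $i>k$. By symmetry, exactly $t_k(b)$ pairs have $j>k$. No pair has both properties, because $i+j\le k+1$. Thus

$$
t_k(m+b+1)-t_k(m)-t_k(b)=\#\{(i,j)\in T:\ i\le k,\ j\le k\}. \tag{7}
$$

The integer pairs with $i,j\le k$ and $i+j\in\{k,k+1\}$ are

$$
(i,\,k-i)\quad(0\le i\le k)\qquad\text{and}\qquad(i,\,k+1-i)\quad(1\le i\le k).
$$

For these pairs, the vector $\gamma=(2i+j,\,i+j,\,i,\,0)$ equals $(k+i,k,i,0)$ and $(k+i+1,k+1,i,0)$ respectively. These are exactly the vectors in the Theorem.

Finally, $\lambda-\gamma$ has consecutive differences $a-i$, $b-j$, $c-i$ and last entry $\lambda_4\ge0$. It therefore lies in $P$ if and only if $i\preceq a$, $j\preceq b$ and $i\preceq c$. Since $a\equiv c\pmod 2$, this says precisely that $(i,j)\in T$. So the right side of (7) is the right side of the Theorem, and by (6) the left side of (7) is $g_k$. $\blacksquare$

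**Example.** Let $\lambda=(6,4,2)$, so that $m=b=2$. The terms of (5) with positive exponent are $q^5+q^3-2q^2+q$. Hence $(g_0,\dots,g_6)=(1,0,2,1,1,0,0)$. For $k=2$, the pairs counted in (7) are $(0,2)$ and $(2,0)$. They record that $\lambda\in(2,2,0)P$ and $\lambda\in(4,2,2)P$.

The bound $g_k\le\lfloor k/2\rfloor+1$ of [BWZ] is also immediate: a pair counted in (7) is determined by $i$, which lies in $[0,k]$ and has the parity of $m$.

## 3. Two by-products

This section is not needed for the Theorem. Throughout, $\lambda$ has at most four parts, and $m$ and $b$ are as in Step 2. For integers $k,m,b\ge0$, let $N_k(m,b)$ be the common value of the two sides of (7). The proof of (7) is valid for all such integers.

**Corollary 1 (product formula).** *If $\lambda\vdash2d$, then*

$$
(s_{(d,d)}*s_\lambda)(1,q)=q^{\,d-m-b}\,\frac{(1-q^{m+1})(1-q^{b+1})(1-q^{m+b+2})}{(1-q)^2(1-q^2)}.
$$

*Proof.* We have $s_{(d+h,d-h)}(1,q)=q^d\chi_{2h}(y)$, and $g$ is symmetric in its three arguments. So the left side is $q^dF$, where $F=\sum_h g_h\chi_{2h}(y)$. Put $A=q^{m+1}$ and $B=q^{b+1}$. By (2) and (5),

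$$
(q-q^{-1})(q-2+q^{-1})F=AB-\frac1{AB}-A+\frac1A-B+\frac1B=\frac{(A-1)(B-1)(AB-1)}{AB}.
$$

Solving for $F$ gives the claim. $\blacksquare$

By (A) and the Vandermonde determinant, this product equals $q^d\,s_{(m+b,b)}(q,1,q^{-1})$. So $g_k$ is the multiplicity of the $(2k+1)$-dimensional irreducible representation of $SO(3)$ in the irreducible representation of $SU(3)$ with Dynkin labels $(m,b)$. This explains why Racah's expression appears in (6). Positive rules for that branching problem go back to Elliott [Ell] and Bargmann–Moshinsky [BM].

**Corollary 2 (odd degree).** *If $\lambda\vdash2d+1$ and $0\le k\le d$, then*

$$
g\big(\lambda,(d+1,d),(d+1+k,d-k)\big)=N_k(m,b)+N_{k+1}(m,b).
$$

*Proof.* Call the left side $g'_k$. The derivations of (1) and (4) did not use the parity of $|\lambda|$, so we may compare their coefficients of $x^1$. In $D_n(x)$ this coefficient is $-1$ for $n=1$ and is $0$ otherwise.

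Now $a+c$ is odd, so the two arguments of each $E$ in (4) have opposite parity. Suppose that $n<r$ have opposite parity. The monomials of $E(n,r)=E(r,n)$ of degree one in $x$ are $u^ev^{e-1}$ and $u^{e+1}v^e$, one of each for every exponent $e$ of $\chi_n$. So $[x^1]E(n,r)=(y+y^{-1})\chi_n(y^2)$, and

$$
\sum_{h=0}^d g'_h\,D_{2h+1}(y)=(y+y^{-1})\big(\chi_{m+b+1}(y^2)-\chi_m(y^2)-\chi_b(y^2)\big).
$$

Add the coefficients of $y^e$ over all $e>2k+1$. The left side gives $g'_k$. On the right, the terms multiplied by $y$ give $N_k(m,b)$, and those multiplied by $y^{-1}$ give $N_{k+1}(m,b)$. $\blacksquare$

The case $k=0$ of Corollary 2 appears in [BWZ].
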